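# Packing strong spanning subdigraphs in compositions of arbitrary digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Gutin and Ai characterized the compositions $Q=T[H_1,\dots,H_t]$ having two arc-disjoint strong spanning subdigraphs when $T$ is strong and semicomplete and every $H_i$ has at least two vertices. We extend their characterization to every strong digraph $T$, and to $k$ subdigraphs when every $H_i$ has at least $k$ vertices. We then obtain packings larger than the block size. If $T$ has minimum semidegree $d$ and every $H_i$ has at least $n\ge Kd^4$ vertices, where $K$ is an absolute constant, then $Q$ has $dn$ arc-disjoint strong spanning subdigraphs. This number is best possible. In particular, the $n$-fold blow-up of every connected $d$-regular digraph has a Hamilton decomposition for $n\ge Kd^4$. We also show that every $20k$-arc-strong composition without one-vertex blocks has $k$ arc-disjoint strong spanning subdigraphs.

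## 1. Introduction

Digraphs are finite and, unless stated otherwise, have no loops or parallel arcs. Let $\mathrm{sp}(D)$ be the maximum number of arc-disjoint strong spanning subdigraphs of $D$. Let $\lambda(D)$ be its arc-connectivity and $\delta^0(D)$ the minimum of all its in- and out-degrees. Clearly
$$\mathrm{sp}(D)\le\lambda(D)\le\delta^0(D).$$
Bang-Jensen and Yeo [2] proved that deciding whether $\mathrm{sp}(D)\ge2$ is NP-complete. They conjectured that sufficiently large arc-connectivity forces $\mathrm{sp}(D)\ge 2$.

Throughout, **$T$ is a strong digraph with at least two vertices**. A *composition* $Q=T[H_v:v\in V(T)]$ is obtained from disjoint digraphs $H_v$ by adding all arcs from $H_u$ to $H_v$ whenever $uv\in A(T)$. Its *blocks* are the sets $V_v=V(H_v)$, and $n_v=|V_v|$. Arcs within a block are *inner*, and all others are *outer*. The *blow-up* $T[n]$ is the composition with blocks of size $n$ and no inner arcs.

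### Previous results

* Sun, Gutin and Ai [9] proved that if $T$ is semicomplete and all $n_v\ge2$, then $\mathrm{sp}(Q)\ge2$, with three exceptions. They also gave sufficient conditions when $T$ is Hamiltonian or all $H_v$ are strong.
* Bang-Jensen, Gutin and Yeo [1] allowed one-vertex blocks, still for semicomplete $T$. Then $\lambda(Q)\ge2$ implies $\mathrm{sp}(Q)\ge2$, with four exceptions.
* For arbitrary $T$ and all $n_v\ge2$, Gutin and Sun [4] obtained the weaker conclusion that $Q$ has arc-disjoint in- and out-branchings with any given common root.
* Sun, Gutin and Zhang [10] proved $\mathrm{sp}(Q)\ge\min_v n_v$ when $T$ is symmetric or semicomplete, apart from the three exceptions of [9].
* Ng [8] proved that $T[n]$ has a Hamilton decomposition when $T$ is a cycle and $n\ge3$. The same follows whenever $T$ itself has a Hamilton decomposition.

Optimal packings are also known for certain large dense digraphs. These include regular robust outexpanders of linear degree (Kühn and Osthus [6]) and $k$-arc-strong tournaments of sufficiently large order (Zhou, Bang-Jensen and Gao [11]).

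### New results

None of our results assumes that $T$ is dense, symmetric or Hamiltonian. Put
$$\varepsilon(Q)=\sum_v\bigl(n_v-2+|A(H_v)|\bigr).$$

**Theorem 1.** *Let $k\ge2$ and suppose all $n_v\ge k$. Then $\mathrm{sp}(Q)<k$ if and only if $k=2$, $T$ is a directed cycle of odd length, and $\varepsilon(Q)\le1$.*

The only semicomplete odd cycle is the triangle. So Theorem 1 contains the characterization in [9], as well as the bound in [10].

Our main result multiplies this bound by the minimum semidegree of $T$.

**Theorem 2.** *There is an absolute constant $K$ such that the following holds. If $\delta^0(T)\ge d\ge1$ and all $n_v\ge n\ge Kd^4$, then $\mathrm{sp}(Q)\ge dn$. In particular,*
$$\mathrm{sp}(T[n])=\lambda(T[n])=n\,\delta^0(T)\qquad\text{for all } n\ge K\delta^0(T)^4 .$$

The threshold does not depend on the order of $T$. It must depend on $d$, because $\lambda(T)=1$ implies $\lambda(T[n])\le n^2$.

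In an $r$-regular digraph, $r$ arc-disjoint strong spanning subdigraphs must all be Hamilton cycles. This gives the following consequence.

**Corollary.** *If $T$ is any connected $d$-regular digraph and $n\ge Kd^4$, then $T[n]$ decomposes into Hamilton cycles.*

For arbitrary blocks with at least two vertices, we determine $\mathrm{sp}(Q)$ up to a constant factor.

**Theorem 3.** *If all $n_v\ge2$ and $\lambda(Q)\ge20k$, then $Q$ has two arc-disjoint $k$-arc-strong spanning subdigraphs. Consequently, $\lfloor\lambda(Q)/20\rfloor\le \mathrm{sp}(Q)\le\lambda(Q)$ whenever all $n_v\ge 2$.*

These theorems do not cover the one-vertex blocks treated in [1] for semicomplete $T$. With arbitrary $T$ and one-vertex blocks, $Q$ is an arbitrary digraph.

Finally, [9] shows that $\mathrm{sp}(G^{\square k})\ge2$ for $k\ge2$, provided $G$ is strong and its vertices can be covered by arc-disjoint cycles. Here $\square$ denotes the Cartesian product. We remove the covering hypothesis.

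**Theorem 4.** *If strong digraphs $G$ and $H$ contain cycles of the same length, then $\mathrm{sp}(G\square H)\ge2$. In particular, $\mathrm{sp}(G^{\square k})\ge2$ for every strong $G$ of order at least two and every $k\ge2$.*

## 2. Tools

We use three published theorems.

**Theorem A** (Edmonds [3]). *A $k$-arc-strong digraph has $k$ arc-disjoint out-branchings with any prescribed root. The same holds for in-branchings.*

**Theorem B** (Ng [8]). *If $C$ is a directed cycle and $n\ge3$, then $C[n]$ decomposes into $n$ Hamilton cycles.*

The *difference* of an arc $x\to y$ between elements of an abelian group is $y-x$. The next statement is a special case of [7, Theorem 6.9].

**Theorem C** (Müyesser and Pokrovskiy). *Let $\Gamma$ be an abelian group of sufficiently large order $n$, other than an elementary abelian $2$-group. Let $x,y\in\Gamma$ be distinct, $W\subseteq\Gamma\setminus\{x,y\}$ and $L\subseteq\Gamma\setminus\{0\}$. Suppose that*
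$$|W|+1=|L|\ge n-\sqrt n\qquad\text{and}\qquad \sum_{\gamma\in L}\gamma=y-x.$$
*Then the complete digraph on $\Gamma$ has a path from $x$ to $y$ with internal vertex set $W$ whose differences are exactly the elements of $L$.*

Our first lemma is essentially [9, Lemma 2.1], and the second is classical.

**Lemma 5.** *If all $n_v\ge n$, then $\mathrm{sp}(Q)\ge \mathrm{sp}(T[n])$.*

*Proof.* Take a packing in a copy of $T[n]$ formed by $n$ vertices from each block. Fix a vertex $x_v\in V_v$ of this copy for each $v$. Add each remaining vertex of $V_v$ to each member of the packing, giving it the in- and out-neighbours that $x_v$ originally had in that member. The members remain strong and arc-disjoint. ∎

**Lemma 6.** *The arcs of any digraph can be coloured with $d$ colours so that a vertex of in-degree $g$ has at least $\lfloor g/d\rfloor$ in-arcs of each colour, and likewise for out-arcs.*

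*Proof.* Form the bipartite graph with an edge $u^+v^-$ for each arc $uv$. Split each vertex into vertices of degree $d$ and at most one vertex of smaller degree. Now apply König's edge-colouring theorem. ∎

The third lemma is in the spirit of Mader's splitting-off theorem and the Eswaran–Tarjan augmentation argument. Loops and parallel arcs are allowed in it.

**Lemma 7.** *Let every vertex of $D$ have an in-arc and an out-arc. Let $B_1,\dots,B_r$ be disjoint nonempty vertex sets such that identifying each $B_i$ to a single vertex gives a strong digraph. Then there are permutations $\sigma_i$ of $B_i$ such that $D$ becomes strong when, for all $i$ and all $b\in B_i$, the arcs entering $b$ are redirected to enter $\sigma_i(b)$.*

*Proof.* We can undo the identifications one at a time, so assume $r=1$. Split each $b\in B_1$ into a sink $b^-$ carrying its in-arcs and a source $b^+$ carrying its out-arcs. The hypotheses imply:

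$(*)$ every vertex is reachable from a source and can reach a sink.

Suppose at least two sources, and equally many sinks, remain. The bipartite graph recording which sources reach which sinks has no isolated vertex, so it has two disjoint edges. Say $x^+$ reaches $y^-$ and $z^+$ reaches $w^-$, with $x\ne z$ and $y\ne w$.

Add the arc $y^-\to z^+$. This eliminates one source and one sink. It preserves $(*)$, since $y^-$ now reaches $w^-$ and $x^+$ reaches $z^+$.

When only one source and one sink remain, add the arc from the sink to the source. The result is strong. Contracting the added arcs gives the required redirection. ∎

## 3. Proof of Theorem 1

A *lift* of $T$ is a spanning subdigraph of $T[k]$ consisting of one perfect matching from $V_u$ to $V_v$ for each arc $uv$ of $T$.

A lift is strong if its part over some cycle $C$ of $T$ is a single cycle. Indeed, by following the matchings along paths of $T$ to and from $C$, every vertex can reach that cycle and be reached from it.

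**The case $k\ge3$.** Choose a cycle $C$ of $T$, and decompose $C[k]$ into $k$ Hamilton cycles by Theorem B. Over each other arc of $T$, split the $k^2$ arcs into $k$ perfect matchings and add one to each of these cycles. This gives $k$ arc-disjoint strong lifts. Apply Lemma 5.

**The case $k=2$, with $T$ not an odd cycle.** Identify each block of $T[2]$ with $\mathbb Z_2$. Given $\xi:A(T)\to\mathbb Z_2$, define two arc-disjoint lifts. Over an arc $a$, the red lift uses $i\mapsto i+\xi(a)$ and the blue lift uses $i\mapsto i+\xi(a)+1$.

Write $\xi(C)$ for the sum of $\xi$ over a cycle $C$. The red lift is strong if $\xi(C)=1$ for some cycle $C$. The blue lift is strong if $\xi(C')+|C'|=1$ for some cycle $C'$.

If $T$ is an even cycle, take $\xi(T)=1$. Otherwise $T$ has distinct cycles $C,C'$. Each contains an arc outside the other, so $\xi(C)$ and $\xi(C')$ can be prescribed independently. Apply Lemma 5 again.

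It remains to treat $k=2$ when $T$ is a cycle of odd length $t$, with blocks $V_1,\dots,V_t$ in cyclic order.

**Odd cycles with $\varepsilon(Q)\ge2$.** Choose two vertices $(i,0),(i,1)$ in each $V_i$. Colour an outer arc between chosen vertices blue if it preserves the second coordinate, and red otherwise. The red arcs form one cycle. The blue arcs form two cycles $Z_0,Z_1$.

For each unchosen $z\in V_i$, pick $a\in\{0,1\}$ and add
$$(i-1,a)\to z\to(i+1,1-a)\ \text{ in blue},\qquad (i-1,1-a)\to z\to(i+1,a)\ \text{ in red}.$$
Colour all inner arcs blue. The red digraph is strong. The blue digraph is strong provided it links $Z_0$ and $Z_1$ in both directions.

Each unchosen vertex supplies a link in whichever direction we wish, so two unchosen vertices suffice. If there is exactly one, then there is an inner arc. Taking its ends as chosen vertices supplies the other link. If there is none, then there are two inner arcs. Either they form a 2-cycle, or they lie in different blocks and we can label their ends so that they give opposite links.

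**Odd cycles with $\varepsilon(Q)\le1$.** Suppose $Q$ has arc-disjoint strong spanning subdigraphs, red and blue.

First suppose there is an inner arc. Then $Q$ has $2t$ vertices and $4t+1$ arcs, so one colour is a Hamilton cycle. This cycle avoids the inner arc, since any cycle through that arc has length $1$ modulo $t$. It is therefore a lift. As $t$ is odd, the complementary lift consists of two disjoint cycles. One more arc cannot make it strong.

Now suppose there is no inner arc. We may assume $|V_t|\le3$ and that all other blocks have size two. For $1\le i\le t-2$, each colour forms a perfect matching from $V_i$ to $V_{i+1}$. Label the vertices so that the red matchings preserve labels. The blue matchings then reverse labels. Each colour forms two disjoint paths through $V_1,\dots,V_{t-1}$.

Each $z\in V_t$ lies on a red path $(t-1,a)\to z\to(1,b)$ and a blue path $(t-1,1-a)\to z\to(1,1-b)$. It links the two different red paths only if $a\ne b$. Since $t-2$ is odd, it links the two different blue paths only if $a=b$. Each colour needs two links, so $|V_t|\ge4$, a contradiction. ∎

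## 4. Proof of Theorem 2

### 4.1 Reduction to one subdigraph

We use the classical difference method. For $n\not\equiv2\pmod4$, let $\Gamma=\mathbb Z_n$ if $n$ is odd, and $\Gamma=\mathbb Z_2\times\mathbb Z_{n/2}$ if $4\mid n$. In both cases the elements of $\Gamma$ sum to zero.

Identify the vertex set of $T[n]$ with $V(T)\times\Gamma$. An arc $(u,x)\to(v,y)$ lies *over* $uv$ and has *difference* $y-x$. Call a partition $(F_j)_{j\in\mathbb Z_d}$ of $A(T)$ *covering* if every vertex has an in-arc and an out-arc in each $F_j$.

**Proposition 8.** *There is an absolute constant $K_0$ such that, if $n\ge K_0d^4$ and $n\not\equiv2\pmod4$, there is a map $\varphi:\Gamma\to\mathbb Z_d$ with the following property. For every $T$ and every covering partition $(F_j)$, the digraph $T[n]$ has a strong spanning subdigraph $D$ satisfying:*

$(\dagger)$ *for every $j$ and every $uv\in F_j$, the arcs of $D$ over $uv$ have distinct differences, all in $\varphi^{-1}(j)$.*

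*Proof of Theorem 2 from Proposition 8.* By Lemma 5 it suffices to treat $T[n]$. Lemma 6 gives a covering partition $(F_j)$.

Suppose $n\not\equiv2\pmod4$. For each $i\in\mathbb Z_d$, apply the proposition to the shifted partition $(F_{j+i})_j$, obtaining $D_i$. Over an arc of $F_l$, the differences of $D_i$ lie in $\varphi^{-1}(l-i)$. Thus, over any arc of $T$, no difference occurs twice among $D_0,\dots,D_{d-1}$.

Let $D_i+\gamma$ be obtained by adding $\gamma\in\Gamma$ to all second coordinates. The $dn$ digraphs $D_i+\gamma$ are strong, spanning and pairwise arc-disjoint.

If $n\equiv2\pmod4$, apply this argument to $T[2]$, $2d$ and $n/2$, noting that $(T[2])[n/2]=T[n]$. Hence $K=32K_0$ works. ∎

To prove the proposition, we build a *template*. This is a digraph on $\Gamma$, independent of $T$, in which every difference occurs exactly once. Copying the template over $T$ gives $(\dagger)$. The template contains gadgets that then let us make the result strong without changing any differences.

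### 4.2 The template

The vertices of the template are called *layers*. Initially they are integer linear forms in independent variables. Each arc has a *label* in $\mathbb Z_d$, which is $0$ unless specified otherwise.

Let $S=\{0,1,\dots,2d\}$, with addition modulo $2d+1$. For $s\in S$, let $\ell(s)$ be the residue of the integer $s$ modulo $d$.

**(a) Hubs.** Take a variable $e$ and variables $h_{P,s}$ for $P\in\mathbb Z_3$, $s\in S$. The $h_{P,s}$ are the *hub layers*. Put $a_{1,0}=e$, and for $(P,s)\ne(1,0)$ put
$$a_{P,s}=\begin{cases}h_{P-1,s}&\text{if } s\le d,\\ h_{P+1,s}&\text{if } s>d.\end{cases}$$
Add the arcs $a_{P,s}\to h_{P,s}$ with label $\ell(s)$. The $a_{P,s}$ are distinct. They comprise $e$ and all hub layers except $h_{0,0}$.

**(b) Copies.** For each $P$ and each $\alpha\in S\setminus\{0\}$, take a new variable $\tau_{P,\alpha}$. For every $s\in S$, add the arc
$$a_{P,s}+\tau_{P,\alpha}\ \longrightarrow\ h_{P,s+\alpha}+\tau_{P,\alpha}\qquad\text{with label }\ell(s).\tag{1}$$
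Also take a new variable $w_{P,\alpha,s}$, called a *relay*, and add the path
$$h_{P,s}+\tau_{P,\alpha}\ \longrightarrow\ w_{P,\alpha,s}\ \longrightarrow\ a_{P,s}+\tau_{P,\alpha}.$$
Set $\tau_{P,0}=0$, so that the arcs of (a) are the case $\alpha=0$ of (1).

**(c) Switches.** For each relay, write $y_0$ for the relay and $x_0$ for its in-neighbour. Take four new variables $p,q,r,c$ for this relay, and define
$$\begin{aligned}
x_1&=x_0+p,& x_2&=x_0+p+q,& x_3&=x_0+q,\\
y_1&=r,& y_2&=y_0+p,& y_3&=r+q,\\
z_1&=c-y_3,& z_2&=c-y_1,& z_3&=c-y_2.
\end{aligned}$$
Add the three paths $x_i\to y_i\to z_i$ for $i=1,2,3$.

These definitions provide two replacements that preserve differences. The arc sets
$$\{x_0y_0,\ x_1y_1,\ x_2y_2,\ x_3y_3\}\quad\text{and}\quad\{x_0y_1,\ x_1y_2,\ x_2y_3,\ x_3y_0\}\tag{2}$$
both have differences $y_0-x_0,\ r-x_0-p,\ y_0-x_0-q,\ r-x_0$. The arc sets
$$\{y_1z_1,\ y_2z_2,\ y_3z_3\}\quad\text{and}\quad\{y_2z_1,\ y_3z_2,\ y_1z_3\}\tag{3}$$
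both have differences $c-y_1-y_2,\ c-y_1-y_3,\ c-y_2-y_3$.

**(d) The zero difference.** Take new variables $f,o,g,b$. For $i=0,1$, put $f_i=f+ib$, $o_i=o+ib$ and $g_i=g+ib$. Add the arcs
$$o_0\to o_0,\qquad f_0\to g_0,\qquad f_1\to o_1,\qquad o_1\to g_1.\tag{4}$$
The first is a loop. The four differences are $0,\ g-f,\ o-f,\ g-o$. They do not change if the subscripts $0$ and $1$ are interchanged.

**(e) The ear.** Consider all paths $x_iy_iz_i$ from (c), together with the paths $f_0g_0$ and $f_1o_1g_1$. Join these pieces, in any order, into one path starting at $h_{0,0}$. Before each piece, insert a new variable as an intermediate layer. Call this path the *ear*, and its last layer $e'$.

**Embedding in $\Gamma$.** We have defined $N=O(d^2)$ layers, which are distinct linear forms. Every layer except $e$ has exactly one in-arc, and every layer except $e'$ has exactly one out-arc. There are $N-1$ arcs.

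The differences of these arcs are also distinct forms. Indeed, the arcs (1), including those with $\alpha=0$, give each form $h_{P,s'}-a_{P,s}$ once. The loop gives $0$. Every other difference involves a variable introduced with its own relay, switch, gadget (d) or intermediate layer, so it differs from all earlier ones. Within each such item the differences are distinct by inspection. All coefficients of layers and differences have absolute value at most two.

Assign independent uniformly random values in $\Gamma$ to the variables. For $1\le|\kappa|\le4$, an equation $\kappa\gamma=\beta$ has at most eight solutions $\gamma\in\Gamma$. Thus any two layers, or any two differences, coincide with probability at most $8/n$. There are fewer than $N^2$ such pairs.

Choose $K_0$ so that $n>8N^2$ and $n$ is large enough for Theorem C. We can then fix an assignment under which the layers are distinct and the differences are distinct.

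Let $W$ be the set of elements not used as layers, and $L$ the set of unused differences. Then $0\notin L$ and
$$|W|+1=|L|=n-N+1\ge n-\sqrt n.$$
The sum of the used differences is the sum of all heads minus the sum of all tails, namely $e'-e$. The elements of $\Gamma$ sum to zero, so those of $L$ sum to $e-e'$.

Theorem C now gives a path from $e'$ to $e$ through $W$ with difference set $L$. Append it to the ear, with all labels $0$. The ear now runs from $h_{0,0}$ to $e$.

The template has vertex set $\Gamma$, and each difference occurs exactly once. Define $\varphi(\gamma)$ to be the label of the arc with difference $\gamma$.

### 4.3 Constructing the strong subdigraph

Fix $T$ and a covering partition $(F_j)$. Start with the digraph containing the arc $(u,x)\to(v,y)$ whenever $x\to y$ is a template arc with label $j$ and $uv\in F_j$. It satisfies $(\dagger)$.

We also use "layer $x$" for the set $V(T)\times\{x\}$. Since the partition is covering, for each template arc $x\to y$ every vertex of layer $x$ has an out-neighbour in layer $y$. Likewise, every vertex of layer $y$ has an in-neighbour in layer $x$.

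The *core* is the subdigraph induced by the hub layers, the layers of the ear, and layer $o_0$. The remaining layers are exactly those introduced in (b).

We make three modifications. None changes the multiset of differences over any arc of $T$.

**Step 1: connecting the loop layer.** Every initial and every terminal strong component of $(V(T),F_0)$ has at least two vertices. Choose $\chi:V(T)\to\{0,1\}$ taking both values on each such component. Over every $uv\in F_0$ with $\chi(v)=1$, interchange the subscripts $0$ and $1$ in the four arcs (4). This preserves differences.

Fix $i\in\{0,1\}$. Over $uv\in F_0$ we now have

* $o_i\to o_i$ and $f_i\to g_i$, if $\chi(v)=i$;
* $f_i\to o_i$ and $o_i\to g_i$, if $\chi(v)\ne i$.

From any $u$ there is an $F_0$-walk of positive length to a vertex with $\chi\ne i$. Following it until it first enters such a vertex shows that $(u,o_i)$ reaches layer $g_i$.

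Similarly, take a shortest $F_0$-path, possibly trivial, from a vertex with $\chi\ne i$ to a given $v$. It shows that $(v,o_i)$ is reachable from layer $f_i$.

Consequently, every vertex of layer $f_i$ reaches layer $g_i$, and every vertex of layer $g_i$ is reachable from layer $f_i$. Following the ear, we obtain:

$(\ddagger)$ within the core, every vertex outside the hub layers is reachable from layer $h_{0,0}$ and reaches layer $h_{1,0}$.

In particular, every core vertex still has an in-arc and an out-arc in the core.

**Step 2: making the core strong.** Put $B_{v,P}=\{(v,h_{P,s}):s\in S\}$. Each of the ranges $1\le s\le d$ and $d<s\le2d$ supplies every label $\ell(s)$. Hence there is an arc from $B_{u,P'}$ to $B_{v,P}$ whenever $uv\in A(T)$ and $P'\ne P$.

Any two vertices of $T$, equal or not, are joined by a walk of length at least two. The complete digraph on $\mathbb Z_3$ has walks of every length at least two between any two vertices, equal or not. Together with $(\ddagger)$, this shows that identifying each $B_{v,P}$ to a vertex makes the core strong.

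By Lemma 7, there are permutations $\sigma_{v,P}$ of $S$ such that the core becomes strong when arcs entering $(v,h_{P,s})$ are redirected to $(v,h_{P,\sigma_{v,P}(s)})$. We do this in the copies as well. That is, for every $\alpha\in S$, we redirect the arcs entering
$$(v,\ h_{P,s+\alpha}+\tau_{P,\alpha})\qquad\text{to}\qquad(v,\ h_{P,\sigma_{v,P}(s)+\alpha}+\tau_{P,\alpha}).$$

To check differences, fix $P$, $s$ and $uv\in F_{\ell(s)}$. The corresponding arcs (1) over $uv$ now have differences
$$h_{P,\sigma_{v,P}(s)+\alpha}-a_{P,s}\qquad(\alpha\in S).$$
These are the elements $h_{P,s'}-a_{P,s}$ with $s'\in S$, each occurring once, exactly as before.

**Step 3: attaching the copies.** Every vertex still has an in-arc and an out-arc. Outside the core, arcs run from translated $a$-layers to translated $h$-layers, from those to relay layers, and from those to translated $a$-layers. So every vertex outside the core reaches a relay layer and is reachable from one.

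For every switch and every $v\in V(T)$, consider the pair $\{(v,y_0),(v,y_3)\}$. These pairs are disjoint, and they pair every vertex of every relay layer with a core vertex. Since the core is strong, identifying each pair gives a strong digraph. By Lemma 7, we can make the whole digraph strong by exchanging the in-arcs of the two vertices in some of these pairs.

For each pair where an exchange is made, also rename the vertices
$$(v,y_1),\ (v,y_2),\ (v,y_3)\qquad\text{as}\qquad(v,y_2),\ (v,y_3),\ (v,y_1),$$
respectively. Renaming does not affect strong connectivity.

The exchange and renaming together have the following effect.

* Over each arc of $F_0$ entering $v$, the first arc set in (2) is replaced by the second.
* Over each arc of $F_0$ leaving $v$, the first arc set in (3) is replaced by the second.

These replacements involve pairwise disjoint sets of arcs, none of which was altered in Steps 1 and 2. Each preserves differences.

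The final digraph is therefore strong and satisfies $(\dagger)$. This proves Proposition 8 and Theorem 2. ∎

## 5. Proof of Theorem 3

We colour the arcs red and blue so that both colours are $k$-arc-strong. Theorem A then gives $k$ arc-disjoint red out-branchings and $k$ arc-disjoint blue in-branchings with a common root. Pairing them gives $\mathrm{sp}(Q)\ge k$.

Split each block into parts $X_v,Y_v$ whose sizes differ by at most one. Both parts have size at least $n_v/3$ and at least $(n_v-1)/2$. Put $X=\bigcup X_v$ and $Y=\bigcup Y_v$.

Call $v$, and its block, *in-thin* if $\sum_{uv\in A(T)}n_u<10k$. Define *out-thin* symmetrically. Since $\delta^0(Q)\ge20k$, each vertex of an in-thin block has more than $10k$ inner in-arcs. The analogous statement holds for out-thin blocks. So thin blocks of either kind have more than $10k$ vertices.

It follows that an in-neighbour of an in-thin vertex of $T$ is neither in-thin nor out-thin. The same holds for an out-neighbour of an out-thin vertex.

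**The colouring.** Colour outer arcs within $X$ red and outer arcs within $Y$ blue. Colour the inner arcs using Lemma 6 with $d=2$.

The remaining arcs, called *cross arcs*, have one end in $X$ and one in $Y$. We assign each to one of its ends, its *owner*. It is coloured red if its owner is in $Y$, and blue otherwise.

To choose owners, first apply Lemma 6 to the cross arcs, with the two colours "owned by its head" and "owned by its tail". A vertex with $g$ cross in-arcs then owns at least $\lfloor g/2\rfloor$ of them, and likewise for out-arcs.

Next, each vertex owning more than $k$ in-arcs releases all but $k$ of them, and likewise for out-arcs. Give each released arc to its head if the head lies in an in-thin block, and to its tail otherwise. In particular, a released arc leaving an out-thin block goes to its tail.

The colouring has the following properties, as well as their analogues for out-arcs.

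1. If $v$ is not in-thin, every vertex of $Y_v$ receives at least $k$ red arcs from $X$.
2. If $v$ is in-thin, every vertex of $V_v$ has at least $5k$ red inner in-arcs.
3. If $v$ is in-thin, all but at most $k$ vertices of $V_v$ receive a red outer arc from $X$.

Property 1 holds because such a vertex has at least $10k/3$ cross in-arcs. Property 2 follows from Lemma 6.

Property 3 is clear for the vertices of $X_v$. The vertices of $Y_v$ all have the same number $g\ge1$ of cross in-arcs. If $g\ge2$, each owns at least one. If $g=1$, these arcs have a common tail, which owns at most $k$ of them.

**Connectivity.** Suppose fewer than $k$ red arcs enter some nonempty proper vertex set $Z$. Call $v$ *heavy* if more than half of $X_v$ lies in $Z$, and *light* otherwise. Since $n_v\le2|X_v|+1$,
$$|X_v\cap Z|\ge n_v/4\quad\text{for heavy }v,\qquad |X_v\setminus Z|\ge\lceil |X_v|/2\rceil\ge n_v/5\quad\text{for light }v.$$

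Suppose both kinds occur. As $\lambda(Q)\ge 20k$, the sum of $n_un_v$ over arcs $uv$ of $T$ from light to heavy vertices is at least $20k$. Thus at least $k$ red arcs enter $Z$, a contradiction.

If all vertices of $T$ are heavy, reverse all arcs and replace $Z$ by its complement. We may therefore assume that all are light.

If $v$ is not in-thin, a vertex of $X_v\cap Z$ would receive at least $10k/5$ red arcs from outside $Z$. Hence $X_v\cap Z=\emptyset$ for every such $v$.

Now let $v$ be in-thin. No in-neighbour $u$ of $v$ is in-thin, so each such $X_u$ is disjoint from $Z$. Property 3 gives $|V_v\cap Z|<2k$. By property 2, any vertex of $V_v\cap Z$ would then receive more than $3k$ red arcs from outside $Z$. So $V_v\cap Z=\emptyset$.

Thus $Z$ avoids $X$ and all in-thin blocks. Any vertex of $Z$ now contradicts property 1. The red digraph is therefore $k$-arc-strong. Interchanging $X$ and $Y$ gives the same conclusion for the blue digraph. ∎

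## 6. Proof of Theorem 4

**Lemma 9.** *Let $G_0\subseteq G$ and $H$ be strong digraphs of order at least two. If $\mathrm{sp}(G_0\square H)\ge2$, then $\mathrm{sp}(G\square H)\ge2$.*

*Proof.* By ear decomposition, we may assume that $G$ is obtained from $G_0$ by adding a path or cycle $u_0u_1\dots u_m$ whose ends, and no other vertices, lie in $G_0$. The case $m=1$ is trivial. For $m\ge2$, we extend red and blue strong spanning subdigraphs of $G_0\square H$.

Fix a cycle $c_0c_1\dots c_{q-1}c_0$ of $H$, with indices modulo $q$. For $1\le i\le m$, colour $(u_{i-1},z)\to(u_i,z)$ red if $z=c_{-i}$, and blue otherwise.

For $0<i<m$, consider the copy of $H$ over $u_i$, and put $x=c_{-i-1}$ and $y=c_{-i}$. Colour its arc $xy$ blue and all its other arcs red.

Red enters this copy at $y$ and leaves at $x$. In $H-xy$, every vertex is reachable from $y$ and reaches $x$, since no path starting at $y$ or ending at $x$ uses $xy$.

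Blue enters at every vertex except $y$ and leaves at every vertex except $x$. The blue arc $xy$ takes care of both exceptions.

In each colour, every new vertex is therefore reachable from the preceding copy of $H$ and reaches the following one. Both extended subdigraphs are strong. ∎

Suppose $G$ and $H$ each contain a directed cycle $C_q$ of length $q$. The product $C_q\square C_q$ decomposes into two Hamilton cycles [9, Lemma 3.1]. Applying Lemma 9 once in each factor gives $\mathrm{sp}(G\square H)\ge2$. For the last assertion of Theorem 4, take $H=G^{\square(k-1)}$, which is strong and contains a copy of $G$. ∎
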